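\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\LMlt}{LMlt}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Core}{Core}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}

\subjclass[2020]{20N02, 20B22, 20F40, 57K12.}
\keywords{Quandles, doubly transitive groups, locally finite quandles, affine quandles.}
\title{Infinite Doubly Homogeneous Quandles}
\author{Claude}
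\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We extend Bonatto's classification of finite quandles with a doubly transitive automorphism group to quandles of arbitrary cardinality. If such a quandle is locally finite and not involutory, it is an affine space over a finite field. With no finiteness assumption, a non-involutory one is affine if and only if two distinct left multiplications generate a metabelian group. We also determine exactly the finite strictly simple quandles $M$ for which double homogeneity of a finite or locally finite quandle already follows from all its $2$-generated subquandles being isomorphic to $M$. Examples show that the classification fails for general infinite quandles. Among locally finite quandles, only the involutory ones of characteristic $p\geq5$ remain undecided.

\section*{Introduction}

Quandles were introduced as knot invariants by Joyce and Matveev \cite{J,Mat}, and they encode the operation of conjugation in groups. A quandle is \emph{doubly homogeneous} if its automorphism group is transitive on ordered pairs of distinct elements. The basic examples are the projection quandles and the quandles $\Aff(V,\lambda)$, where $V$ is a vector space, $\lambda\neq0,1$ is a scalar and $a*b=(1-\lambda)a+\lambda b$.

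The finite quandles whose left multiplication group is doubly transitive were classified by Tamaru, Wada and Vendramin \cite{T,W,V}. Bardakov, Dey and Singh asked the same question for the full automorphism group \cite[Problem 6.7]{BDS}. Bonatto answered it by showing that every finite doubly homogeneous quandle is one of the basic examples \cite[Theorem 3.12]{B}. Relative versions of these notions are studied in \cite{IY}, but we know of no classification in the infinite case. The proof in \cite{B} shows that the quandle has prime power size and then uses its non-trivial center. This step is not available even for locally finite quandles, since a locally finite $p$-group can have trivial center.

Call \emph{line} a subquandle generated by two distinct elements. We prove the following.
\begin{itemize}
\item A locally finite doubly homogeneous quandle which is not involutory is isomorphic to $\Aff(V,\lambda)$ for a vector space $V$ over a finite field. The same holds for every non-projection doubly homogeneous quandle, involutory or not, which has a non-trivial finite factor or a line of size $3$ (Theorem \ref{main} and Corollary \ref{three}).
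\item A non-involutory doubly homogeneous quandle of any cardinality is affine if and only if two distinct left multiplications generate a metabelian group (Theorem \ref{metabelian}). In particular, one affine line with an algebraic parameter $\lambda$ not conjugate to $\lambda^{-1}$ forces the whole quandle to be affine (Corollary \ref{one line}).
\item Let $\F_q=\F_p(\lambda)$. All locally finite quandles whose lines are isomorphic to $\Aff(\F_q,\lambda)$ are affine if and only if $p=2$, or $\lambda^2$ is neither $1$ nor a conjugate of $\lambda$ (Theorem \ref{local to global}). For these $\lambda$ no assumption on automorphisms is needed, which strengthens \cite{B} for finite quandles too.
\end{itemize}

Some hypothesis is necessary: there are non-affine doubly homogeneous quandles which are not involutory, and involutory ones with finite lines. We do not settle the locally finite involutory quandles with lines of prime size $p\geq5$. We show that a non-affine example would have exponential growth of nilpotency class (Proposition \ref{growth}), and that this case contains a question on groups of exponent $p$ (Remark \ref{open}).

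The paper is organized as follows. Section \ref{prelim} fixes the terminology and treats solvable displacement groups. Section \ref{sec meta} is about metabelian lines. It follows the theme of Sozutov and Shunkov \cite{SS1,SS2}, who obtain a normal Frobenius kernel from an element of order greater than $2$ that generates Frobenius groups with its conjugates. It also uses an identity for commuting automorphisms from \cite{DSW}. In Section \ref{sec uniform} we bound the nilpotency class of the displacement group of a finite quandle with isomorphic lines, independently of its size. The tools are Stein's theorem \cite{Stein}, as in \cite{B}, and Higman's method of linearizing group laws \cite{Hig}. Section \ref{sec lf} contains the locally finite classification and Section \ref{sec ex} the non-affine examples.

\subsection*{Notation and terminology}
In a group $G$ we write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, $[x,y,z]=[[x,y],z]$ and $\widehat{g}(x)=gxg^{-1}$. The lower central series is $\gamma_1(G)=G$, $\gamma_2(G)=G'$, and so on. The fixed subgroup of an automorphism $f$ is $\Fix(f)$, and $G_a$ is the stabilizer of a point $a$. The subquandle generated by $X$ is $\Sg(X)$. A quandle is \emph{locally finite} if its finitely generated subquandles are finite. Theorem numbers in \cite{B} refer to the arXiv version.

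\section{Preliminary results}\label{prelim}

\subsection{Quandles}
A \emph{quandle} is a set $Q$ with an operation $*$ such that each map $L_a:b\mapsto a*b$ is an automorphism fixing $a$. The \emph{left multiplication group} $\LMlt(Q)$ is generated by the $L_a$, and the \emph{displacement group} $\Dis(Q)$ by the $L_aL_b^{-1}$. Both are normal in $\Aut(Q)$, since $gL_ag^{-1}=L_{g(a)}$ for $g\in\Aut(Q)$. With $f=\widehat{L_a}$ this reads
\begin{equation}\label{basic}
L_{g(a)}L_a^{-1}=g\,f(g)^{-1}.
\end{equation}
The quandle is \emph{connected} if $\Dis(Q)$ is transitive, and \emph{latin} if all the maps $b\mapsto b*a$ are bijective. It is \emph{involutory} if $L_a^2=1$ for all $a$, and \emph{projection} if $L_a=1$ for all $a$.

\begin{example}\label{examples}
Let $G$ be a group.
\begin{itemize}
\item[(i)] For $f\in\Aut(G)$, the operation $a*b=af(a^{-1}b)$ defines the \emph{principal} quandle $\mathcal{Q}(G,f)$. If $G$ is abelian it is called \emph{affine} and denoted by $\Aff(G,f)$. Affine quandles have abelian displacement group and metabelian left multiplication group.
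\item[(ii)] The operation $a*b=ab^{-1}a$ defines the involutory quandle $\Core(G)$. The translations and the automorphisms of $G$ are automorphisms of it, and $\Sg(1,g)\cong\Aff(\langle g\rangle,-1)$. Its displacement group is generated by the maps $x\mapsto axa$. If this group is abelian then $abxba=baxab$ for all $a,b,x$. Comparing with $x=1$ shows that $[a,b]$ is central, so $G$ has class at most $2$.
\end{itemize}
\end{example}

For a subquandle $S$ put $D_S=\langle L_aL_b^{-1}:a,b\in S\rangle\leq\Dis(Q)$. Restriction maps $D_S$ onto $\Dis(S)$. If $S=\Sg(a_1,\dots,a_d)$, then every $L_c$ with $c\in S$ is conjugate in $\langle L_{a_1},\dots,L_{a_d}\rangle$ to some $L_{a_j}$. Hence $D_S$ is generated by the conjugates of the elements $L_{a_j}L_{a_1}^{-1}$ under $\langle L_{a_1}\rangle$.

\begin{lemma}\label{local class}
Let $Q$ be locally finite. If $\Dis(S)$ is nilpotent of class at most $c$ for every finite subquandle $S$, then so is $\Dis(Q)$.
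\end{lemma}
\begin{proof}
Given $g_1,\dots,g_{c+1}\in\Dis(Q)$ and $a\in Q$, there is a finite $S$ with $a\in S$ and all $g_i\in D_S$. So $[g_1,\dots,g_{c+1}]$ fixes $a$.
\end{proof}

\subsection{Lines}
For $a,b\in Q$ let
$$H_{a,b}=\langle L_a,L_b\rangle,\qquad T_{a,b}=D_{\Sg(a,b)}.$$
These groups act on the whole of $Q$. The group $T_{a,b}$ is generated by the conjugates of $L_bL_a^{-1}$ under $\langle L_a\rangle$. It is normal in $H_{a,b}$, and every word in $L_a,L_b$ with exponent sum $1$ lies in $T_{a,b}L_a$. An element of $H_{a,b}$ fixing $a$ and $b$ commutes with $L_a$ and $L_b$, so it is central in $H_{a,b}$.

A non-zero element $\lambda$ of a field is \emph{reciprocal} if every integer polynomial vanishing at $\lambda$ vanishes at $\lambda^{-1}$. Thus $\lambda$ is not reciprocal exactly when it is algebraic over the prime field and $\lambda^{-1}$ is not one of its conjugates.

\begin{lemma}\label{nonreciprocal}
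Let $K$ be a field and let $\lambda\in K^*$ be non-reciprocal. Assume that the line $\Sg(a,b)$ embeds in $\Aff(K,\lambda)$. Then $T_{a,b}$ has an abelian subgroup $T_0$ which is normalized by $L_a$ and does not fix $a$. If $K$ is finite, then $T_{a,b}$ is abelian.
\end{lemma}
\begin{proof}
Let $T=T_{a,b}$ and $f=\widehat{L_a}$, and let $Z$ be the kernel of the action of $T$ on the line. Since $T$ acts there by translations, $T/Z$ is a non-zero additive subgroup of $K$ on which $f$ acts as $\lambda$. As $Z$ is central in $H_{a,b}$, the commutator induces a biadditive map $\omega:T/Z\times T/Z\to Z$ with $\omega(fx,fy)=\omega(x,y)$.

Choose $m\in\Z[t]$ with $m(\lambda)=0\neq m(\lambda^{-1})$. Then $\omega(x,m(f^{-1})y)=\omega(m(f)x,y)=0$. So the preimage $T_0$ of $m(\lambda^{-1})(T/Z)\neq0$ is central in $T$ and has the required properties. If $K$ is finite, then $T_0=T$.
\end{proof}

\subsection{Doubly homogeneous affine quandles}
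Let $Q$ be doubly homogeneous and not projection. Then $a*b\neq b$ whenever $a\neq b$, and so $a\mapsto L_a$ is injective. Every non-trivial normal subgroup of $\Aut(Q)$ is transitive, and so $Q$ is connected. The next statement is a routine extension of the finite case.

\begin{proposition}\label{solvable}
Let $Q$ be a non-projection quandle. The following are equivalent:
\begin{itemize}
\item[(i)] $Q$ is doubly homogeneous and $\Dis(Q)$ is solvable.
\item[(ii)] $Q\cong\Aff(V,\lambda)$, where $V\neq0$ is a vector space over a field $K$ generated by $\lambda\neq0,1$.
\end{itemize}
In this case $K$ is finite if and only if the lines of $Q$ are finite.
\end{proposition}
\begin{proof}
(i) $\Rightarrow$ (ii) The last non-trivial term $V$ of the derived series of $\Dis(Q)$ is abelian and normal in $\Aut(Q)$, hence regular. Fix $a\in Q$ and let $f$ be the restriction of $\widehat{L_a}$ to $V$. Then $x\mapsto x(a)$ is an isomorphism $\Aff(V,f)\to Q$.

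The group $\Aut(Q)_a$ acts on $V$ by conjugation, commutes with $f$ and is transitive on $V\setminus\{0\}$. It preserves the kernel and the image of each element of the ring $R=\Z[f,f^{-1}]\subseteq\mathrm{End}(V)$. So every non-zero element of $R$ is bijective. Hence $R$ is a domain and $V$ is a vector space over its field of fractions $K$. Take $\lambda=f$.

(ii) $\Rightarrow$ (i) The affine group of $V$ acts doubly transitively by automorphisms, and $\Dis(Q)$ is abelian.

The last claim follows from $(1-\lambda)\Z[\lambda,\lambda^{-1}]x\subseteq\Sg(0,x)\subseteq Kx$.
\end{proof}

\section{Metabelian lines}\label{sec meta}

\subsection{A criterion for nilpotence}
The following lemma deduces a global property of $\Dis(Q)$ from conditions on pairs of elements.

\begin{lemma}\label{criterion}
Let $Q$ be a connected quandle such that, for all $a,b\in Q$:
\begin{itemize}
\item[(i)] $T_{a,b}$ is abelian;
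\item[(ii)] every element of $T_{a,b}L_a$ is a left multiplication;
\item[(iii)] $L_bL_a$ is the square of a left multiplication.
\end{itemize}
Then $\Dis(Q)=\{L_bL_a^{-1}:b\in Q\}$ for every $a\in Q$, and this group is nilpotent of class at most $2$.
\end{lemma}
\begin{proof}
Let $a,b,c\in Q$. By (iii) and (ii) we can write $L_aL_b=L_d^2$ and $L_c^{-1}L_b^2=L_e$. Then
$$L_aL_b^{-1}L_c=(L_aL_b)(L_b^{-2}L_c)=L_d^2L_e^{-1},$$
which is a left multiplication by (ii). So the left multiplications form a coset of a subgroup, and $N=\{L_bL_a^{-1}:b\in Q\}$ is equal to $\Dis(Q)$.

Let $f=\widehat{L_a}$. By (i), every $x\in N$ commutes with $f(x)$. We now argue as in \cite{DSW}. Multiply the equality $xyf(x)f(y)=f(x)f(y)xy$ on the left by $x^{-1}f(x)^{-1}$ and on the right by $y^{-1}f(y)^{-1}$. This gives $[f(x),y^{-1}]=[x,f(y)^{-1}]$, and so
$$[f(x),y]=[x,f(y)]\qquad\text{for all }x,y\in N.$$
Replace $y$ by $yz$ and use $[u,yz]=[u,z][u,y]^z$. We get $[f(x),y]^z=[f(x),y]^{f(z)}$, so $zf(z)^{-1}$ centralizes $N'$. By connectedness and \eqref{basic}, every element of $N$ has the form $zf(z)^{-1}$ with $z\in N$. Thus $N'$ is central.
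\end{proof}

\subsection{Doubly homogeneous quandles with metabelian lines}

\begin{theorem}\label{metabelian}
Let $Q$ be a doubly homogeneous quandle which is not involutory. The following are equivalent:
\begin{itemize}
\item[(i)] $Q\cong\Aff(V,\lambda)$ for a vector space $V$ over a field and a scalar $\lambda$.
\item[(ii)] $H_{a,b}$ is metabelian for some $a\neq b$.
\item[(iii)] $T_{a,b}$ is abelian for some $a\neq b$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) See Example \ref{examples}(i).

(ii) $\Rightarrow$ (iii) Let $c=b*a\neq a$. Then $L_cL_a^{-1}=L_bL_aL_b^{-1}L_a^{-1}$ lies in $H_{a,b}'$. So $T_{a,c}\leq H_{a,b}'$ is abelian.

(iii) $\Rightarrow$ (i) By double homogeneity all the groups $T_{a,b}$ are abelian. Fix $a$ and put $Y=\{L_bL_a^{-1}:b\in Q\}$. For $y=L_bL_a^{-1}$, the group $T_{a,b}$ is a $\Z[t,t^{-1}]$-module generated by $y$, with $t$ acting as $\widehat{L_a}$. We write the action as $y^m$. The group $\Aut(Q)_a$ commutes with $L_a$ and permutes $Y\setminus\{1\}$ transitively. Hence, for each $m\in\Z[t,t^{-1}]$:
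\begin{equation}\label{roots}
\text{if $y^m\in Y\setminus\{1\}$ for some $y\in Y$, then $Y=\{u^m:u\in Y\}$.}
\end{equation}

By \eqref{basic}, $y^{m(1-t)}=L_{y^m(a)}L_a^{-1}$ lies in $Y$ for all $y\in Y$ and all $m$. If $y=L_bL_a^{-1}\neq1$, then $y(a)=b*a\neq a$, so $y^{1-t}\neq1$. By \eqref{roots} each $y\in Y$ equals $u^{1-t}$ for some $u\in Y$. Therefore $y^m=u^{m(1-t)}\in Y$ for all $m$. This is condition (ii) of Lemma \ref{criterion}.

Next, $L_b^2=(yL_a)^2=y^{1+t}L_a^2$. If $y^{1+t}=1$ for all $y\in Y$, then all the maps $L_b^2$ coincide, so they fix every point and $Q$ is involutory. Thus \eqref{roots} applies to $m=1+t$. Given $y=L_bL_a^{-1}$, write $y=u^{1+t}$ with $u=L_cL_a^{-1}$. Then $L_bL_a=u^{1+t}L_a^2=L_c^2$, which is condition (iii).

So $\Dis(Q)$ is nilpotent by Lemma \ref{criterion}, and Proposition \ref{solvable} applies.
\end{proof}

\begin{corollary}\label{one line}
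Let $Q$ be a doubly homogeneous quandle with a line that embeds in $\Aff(K,\lambda)$, where $K$ is a field and $\lambda$ is not reciprocal. Then $Q$ is affine.
\end{corollary}
\begin{proof}
Since $\lambda\neq\pm1$, the quandle is not involutory. Take $T_0$ as in Lemma \ref{nonreciprocal} and $g\in T_0$ with $g(a)\neq a$. By \eqref{basic}, $T_{a,g(a)}\leq T_0$ is abelian.
\end{proof}

\section{Uniform quandles}\label{sec uniform}

\subsection{The displacement group}
In this section $p$ is a prime and $\lambda\neq0,1$ generates the finite field $\F_q$ over $\F_p$. We denote by $n$ the multiplicative order of $\lambda$, by $m$ its minimal polynomial and by $\Lambda$ the set of its conjugates. Put $M_\lambda=\Aff(\F_q,\lambda)$.

A quandle is \emph{strictly simple} if it is generated by any two distinct elements. The finite strictly simple quandles with more than two elements are exactly the $M_\lambda$ \cite[Theorem 3.3]{B}.

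\begin{definition}
A quandle is \emph{$M_\lambda$-uniform} if each of its lines is isomorphic to $M_\lambda$.
\end{definition}

If the lines of a quandle are finite and pairwise isomorphic, then they are strictly simple. So the quandle is projection or $M_\lambda$-uniform for some $\lambda$. This applies to every doubly homogeneous quandle with a finite line.

Let $Q$ be $M_\lambda$-uniform. Two distinct points lie on a unique line, so $Q$ is latin and connected, and $L_a^n=1$. In particular $Q$ is involutory if and only if $\lambda=-1$, in which case $p$ is odd.

\begin{lemma}\label{T}
Let $Q$ be $M_\lambda$-uniform, $a\neq b$ and $T=T_{a,b}$. Then $T$ is a finite $p$-group, $T'$ is central in $H_{a,b}$, and $T/T'\cong\F_q$ with $f=\widehat{L_a}$ acting as $\lambda$.
\end{lemma}
\begin{proof}
The group $T$ induces all translations of the line. The kernel $Z$ of this action is central in $H_{a,b}$ and $T/Z\cong\F_q$. So $T'\leq Z$ is generated by the values of a biadditive map on $\F_q\times\F_q$, and it is a finite $p$-group.

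Since $b=g(a)$ for some $g\in T$, the generator $L_bL_a^{-1}=gf(g)^{-1}$ of the $\Z[f]$-module $T/T'$ lies in the image of $1-f$. Hence $1-f$ is a surjective endomorphism of this Noetherian module, and so it is injective. It annihilates $Z/T'$, so $Z=T'$.
\end{proof}

\begin{proposition}\label{burnside}
If $\lambda^{-1}\notin\Lambda$, then every $M_\lambda$-uniform quandle $Q$ is locally finite.
\end{proposition}
\begin{proof}
By Lemmas \ref{nonreciprocal} and \ref{T}, $T_{a,b}\cong\F_q$ for $a\neq b$. The maps $1-f$ and $1+f$ are bijective on it. The first fact and \eqref{basic} give condition (ii) of Lemma \ref{criterion}. The second gives $u\in T_{a,b}$ with $uf(u)=L_bL_a^{-1}$, so $L_bL_a=(uL_a)^2$ and (iii) holds.

Thus $\Dis(Q)$ is nilpotent of exponent $p$. A finitely generated subquandle $S$ is an orbit of $D_S$, which is finitely generated because $L_a^n=1$. So $S$ is finite.
\end{proof}

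\begin{lemma}\label{p-group}
If $Q$ is finite and $M_\lambda$-uniform, then $\Dis(Q)$ is a $p$-group.
\end{lemma}
\begin{proof}
The left multiplication group $G$ of a finite latin quandle is solvable \cite[Theorem 1.4]{Stein}; this result depends on the classification of finite simple groups. The Fitting subgroup $F$ of $G/O_p(G)$ has order prime to $p$. Let $g\in G$ map into $F$. The commutator $gL_ag^{-1}L_a^{-1}=L_{g(a)}L_a^{-1}$ maps into $F$, and it is a $p$-element by Lemma \ref{T}. So its image is trivial.

Hence $F$ is central. As $F$ contains its centralizer, $G/O_p(G)$ is abelian. The $L_a$ are all conjugate, so $\Dis(Q)\leq O_p(G)$.
\end{proof}

\subsection{The associated Lie algebra}\label{Lie}
In this subsection $Q$ is finite and $M_\lambda$-uniform. We fix $a\in Q$ and write
$$P=\Dis(Q),\qquad\gamma_i=\gamma_i(P),\qquad f=\widehat{L_a}|_P,\qquad y(x)=xf(x)^{-1}\quad(x\in P).$$
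By \eqref{basic} the elements $y(x)$ are exactly the elements $L_bL_a^{-1}$. We have $\Fix(f)=P_a$, so $\Fix(f)$ contains no non-trivial normal subgroup of $P$. Since $Q$ is latin, every element of $P$ has the form $y(x)c$ with $c\in\Fix(f)$.

The elements $f^j(y(x))$ generate $T_{a,x(a)}$. So Lemma \ref{T} gives, for all $x\in P$,
\begin{equation}\label{laws}
y(x)^p\in\Fix(f),\qquad[y(x),f(y(x))]\in\Fix(f),\qquad[y(x),f(y(x)),y(x)]=1.
\end{equation}
If $x\in\gamma_i$, then $T_{a,x(a)}'\leq\gamma_{i+1}$. So, again by Lemma \ref{T}, the image of $1-f$ on $\gamma_i/\gamma_{i+1}$ is annihilated by $p$ and by $m(f)$. The $y(x)$ generate $P$, so $1-f$ is bijective on $P/P'$. Hence $P/P'$, and with it every $\gamma_i/\gamma_{i+1}$, is an $\F_p$-space.

Consider the graded Lie algebra
$$\g=\bigoplus_{i\geq1}\g^i,\qquad\g^i=(\gamma_i/\gamma_{i+1})\otimes\F_q.$$
It is generated by $\g^1$. The automorphism $f$ is diagonalizable on $\g$ with eigenvalues in $\Lambda\cup\{1\}$, and its eigenvalues on $\g^1$ lie in $\Lambda$. We denote its eigenspaces by $\g_\mu$, so that $[\g_\mu,\g_\nu]\subseteq\g_{\mu\nu}$.

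The next lemma is Higman's linearization \cite{Hig}, in the presence of an automorphism.

\begin{lemma}\label{linearization}
Let $w$ be a word in the $k$-th lower central term of the free group on the symbols $f^j(x)$, $j\in\Z/n\Z$. Let $\bar w(\xi)$ be the corresponding Lie polynomial of degree $k$. If $w(x)=1$ for all $x\in P$, then the multilinear part of $\bar w(\xi_1+\dots+\xi_k)$ vanishes on $\g$.
\end{lemma}
\begin{proof}
Let $F$ be free on the symbols $f^j(x_i)$, $1\leq i\leq k$. Let $\theta_i$ be the endomorphism killing the symbols with index $i$ and fixing the others. Put $u_0=w(x_1\cdots x_k)$ and $u_i=u_{i-1}\theta_i(u_{i-1})^{-1}$. Then $u_k$ vanishes identically on $P$ and is killed by every $\theta_i$. Its class in $\gamma_k(F)/\gamma_{k+1}(F)$ is the multilinear part in question.

Take $N>k$ with $\gamma_N=1$, and write $u_k$ modulo $\gamma_N(F)$ as an ordered product of powers of basic commutators. By uniqueness of this expression, only commutators involving every index $i$ occur. Now choose $x_i\in\gamma_{d_i}$ and let $d=\sum d_i$. The commutators of weight greater than $k$ fall into $\gamma_{d+1}$, and those of weight $k$ give the required identity in $\gamma_d/\gamma_{d+1}$. It extends to $\g$ by multilinearity.
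\end{proof}

\begin{lemma}\label{identities}
Let $\mu,\nu\in\Lambda$.
\begin{itemize}
\item[(i)] If $\nu\neq\mu,\mu^{-1}$, then $[\g_\mu,\g_\nu]=0$.
\item[(ii)] If $\lambda\neq-1$, then $2[[u,w],v]=[[u,v],w]$ for all $u,v\in\g_\mu$ and $w\in\g_{\mu^{-1}}$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{linearization} to the last two conditions in \eqref{laws}. For all $\eta_1,\eta_2,\eta_3\in(1-f)\g$ we get
$$(f-1)\big([\eta_1,f\eta_2]+[\eta_2,f\eta_1]\big)=0,\qquad\sum_{\pi\in S_3}[[\eta_{\pi(1)},f\eta_{\pi(2)}],\eta_{\pi(3)}]=0.$$
For $u\in\g_\mu$ and $v\in\g_\nu$, the first identity reads $(\mu\nu-1)(\nu-\mu)[u,v]=0$, which proves (i). For $u,v,w$ as in (ii), the second reads
$$(\mu^{-1}-\mu)\big([[u,w],v]+[[v,w],u]\big)=0.$$
Here $\mu\neq\mu^{-1}$, and $[[u,w],v]-[[v,w],u]=[[u,v],w]$ by the Jacobi identity. This proves (ii).
\end{proof}

\begin{proposition}\label{odd}
Let $p$ be odd and $\lambda\neq-1$. Then $P$ has class at most $5$. It has class at most $2$ if $n\neq3$, and it is abelian if $\lambda^2\notin\Lambda$.
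\end{proposition}
\begin{proof}
Assume first that $n\neq3$ or $\lambda^2\notin\Lambda$, and let $\mu\in\Lambda$. Then $\mu^2\neq1$, and either $\g_{\mu^2}=0$ or $\mu^2\in\Lambda\setminus\{\mu,\mu^{-1}\}$. In both cases $[[\g_\mu,\g_\mu],\g_{\mu^{\pm1}}]=0$, by Lemma \ref{identities}(i). Part (ii), applied to $\mu$ and to $\mu^{-1}$, then gives $[[\g_\mu,\g_{\mu^{-1}}],\g_{\mu^{\pm1}}]=0$. All other products $[[\g_\mu,\g_\nu],\g_\rho]$ with $\mu,\nu,\rho\in\Lambda$ vanish by (i) and the Jacobi identity. So $\g^3=0$ and $P$ has class at most $2$.

If $\lambda^2\notin\Lambda$, then also $[\g_\mu,\g_\mu]=0$, so $f$ fixes $\g^2$ pointwise. Hence $P'\leq\Fix(f)$ and $P'=1$.

There remains the case $n=3$ and $\Lambda=\{\lambda,\lambda^{-1}\}$. Put $U=\g_\lambda$ and $W=\g_{\lambda^{-1}}$. These spaces generate $\g$, and $[U,U]\subseteq W$, $[W,W]\subseteq U$. For $u,u'\in U$ and $w,w'\in W$, Lemma \ref{identities}(ii) says
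\begin{equation}\label{order3}
2[[u,w],u']=[[u,u'],w],\qquad2[[w,u],w']=[[w,w'],u].
\end{equation}
Fix $w\in W$ and $u_1,u_2,u_3\in U$, and let $\varphi_{ijk}=[[[u_i,u_j],w],u_k]$. Apply \eqref{order3} to the three terms of
$$[[u_3,w],[u_1,u_2]]=[[[u_3,w],u_1],u_2]+[u_1,[[u_3,w],u_2]].$$
We obtain $\varphi_{123}=\varphi_{312}+\varphi_{231}$. Adding a cyclic shift of this relation, $\varphi_{231}=\varphi_{123}+\varphi_{312}$, gives $2\varphi_{312}=0$. Therefore $J=[[U,U],W]\subseteq U$ commutes with $U$. By \eqref{order3}, $[J,W]$ commutes with both $U$ and $W$, so $J$ lies in the second center $Z_2(\g)$. By symmetry so does $J^*=[[W,W],U]$.

Again by \eqref{order3}, $[[U,W],U+W]\subseteq J+J^*$, so $[U,W]\subseteq Z_3(\g)$. Every product of three elements of $U\cup W$ lies in $[U,W]+J+J^*$. Hence $\g^3\subseteq Z_3(\g)$ and $\g^6=0$.
\end{proof}

In characteristic $2$, Lemma \ref{identities}(ii) gives no information on $[[u,w],v]$. We use the squaring map instead.

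\begin{proposition}\label{even}
If $p=2$, then $P$ is abelian.
\end{proposition}
\begin{proof}
The square of $g$ modulo $\gamma_3$ depends only on the coset $gP'$, and each such coset contains some $y(x)$. By \eqref{laws}, $f$ fixes all squares in $P/\gamma_3$. Commutators are products of squares, so $f$ is trivial on $\gamma_2/\gamma_3$. Consequently $[\g^1_\mu,\g^1_\nu]=0$ unless $\mu\nu=1$, and $1$ is not an eigenvalue of $f$ on $\g^3=[\g^2,\g^1]$. It is enough to prove that $\g^3=0$, since then $P'\leq\Fix(f)$.

Let $G=P/\gamma_4$. The group $G'$ is abelian and $f$ has odd order. So $G'=C\times W$, where $C$ is the fixed subgroup of $f$ in $G$ and $W=\gamma_3(G)$. We write the elementary abelian groups $G/G'$, $G'/W$ and $W$ additively. Let $\tau:G'\to W$ be the projection and put $\sigma(g)=\tau(g^2)$. We compute in two ways
$$\Delta=\sigma(g_1g_2g_3)+\sigma(g_1g_2)+\sigma(g_1g_3)+\sigma(g_2g_3)+\sigma(g_1)+\sigma(g_2)+\sigma(g_3).$$

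First, $(gh)^2=g^2h^2[h,g][h,g,h]$ gives
$$\sigma(gh)+\sigma(g)+\sigma(h)=\tau([h,g])+[h,g,h].$$
Take $h=g_3$ and sum over $g=g_1g_2,\,g_1,\,g_2$. Since $[h,g_1g_2]=[h,g_2][h,g_1][h,g_1,g_2]$, we get $\Delta=[g_3,g_1,g_2]$.

Second, write $g=y(x)c$ with $c\in C$. The element $g$ determines $x$ modulo $G'$, hence $y(x)$ modulo $W$. So the class $c(g)$ of $c$ in $G'/W$ is well defined. From $g^2=y(x)^2c^2[c,y(x)]$ and \eqref{laws} we get $\sigma(g)=[c(g),g]$. Moreover
$$y(x_1x_2)=x_1y(x_2)x_1^{-1}y(x_1)\equiv y(x_2)\,y(x_1)\,[y(x_2),x_1]\pmod W.$$
Therefore $c(gh)=c(g)+c(h)+\beta(g,h)$, where $\beta(g,h)=[g,(1-f)^{-1}h]$ is a bilinear map from $G/G'\times G/G'$ to $G'/W$. Expand $\Delta$ with these two formulas. Each term involving fewer than three indices occurs an even number of times, and so
\begin{equation}\label{cubic}
[\beta(g_1,g_2),g_3]+[\beta(g_1,g_3),g_2]+[\beta(g_2,g_3),g_1]=[[g_3,g_1],g_2].
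\end{equation}

This identity is trilinear, so it holds for all $g_1,g_2,g_3\in\g^1$. Substitute $u,v\in\g^1_\mu$ and $w\in\g^1_{\mu^{-1}}$, in this order. As $[u,v]=0$, the left side is
$$(1-\mu^{-1})^{-1}\big([[u,w],v]+[[v,w],u]\big)=(1-\mu^{-1})^{-1}[[u,v],w]=0.$$
Hence $[[\g^1_\mu,\g^1_{\mu^{-1}}],\g^1_\nu]=0$ for $\nu=\mu$, and by symmetry for $\nu=\mu^{-1}$. For the other values of $\nu$ it is zero by the Jacobi identity. So $\g^3=0$.
\end{proof}

\subsection{Locally finite uniform quandles}

\begin{theorem}\label{uniform}
Let $\lambda\neq-1$ and let $Q$ be a locally finite $M_\lambda$-uniform quandle. Then $\Dis(Q)$ is nilpotent of class at most $5$, and at most $2$ if $n\neq3$. If $p=2$ or $\lambda^2\notin\Lambda$, then $Q\cong\Aff(V,\lambda)$ for an $\F_q$-space $V$.
\end{theorem}
\begin{proof}
The bounds follow from Propositions \ref{odd} and \ref{even} and Lemma \ref{local class}. In the last case $V=\Dis(Q)$ is abelian, hence regular, and $Q\cong\Aff(V,f)$ with $f=\widehat{L_a}$. Since $Q$ is latin, every element of $V$ has the form $L_bL_a^{-1}$. By Lemma \ref{T} it is annihilated by $p$ and by $m(f)$. So $V$ is an $\F_q$-space on which $f$ acts as $\lambda$.
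\end{proof}

By Proposition \ref{burnside}, local finiteness is automatic in Theorem \ref{uniform} when $\lambda^{-1}\notin\Lambda$. The condition for being affine is sharp.

\begin{theorem}\label{local to global}
The following are equivalent:
\begin{itemize}
\item[(i)] Every locally finite $M_\lambda$-uniform quandle is affine over an $\F_q$-space, with parameter $\lambda$.
\item[(ii)] Every finite $M_\lambda$-uniform quandle is doubly homogeneous.
\item[(iii)] $p=2$ or $\lambda^2\notin\Lambda\cup\{1\}$.
\end{itemize}
\end{theorem}
\begin{proof}
(iii) $\Rightarrow$ (i) is Theorem \ref{uniform}, and (i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii) Suppose that (iii) fails. By Lemma \ref{p-group} and Proposition \ref{solvable}, it suffices to find a finite $M_\lambda$-uniform quandle with non-abelian displacement group.

If $\lambda=-1$, take $\Core(G)$ for a finite group $G$ of exponent $p$ and class $3$. For $p\geq5$ one can use the unitriangular $4\times4$ matrices over $\F_p$, and for $p=3$ the free Burnside group of exponent $3$ and rank $3$. Then Example \ref{examples}(ii) applies.

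Now let $p$ be odd and $\lambda^2\in\Lambda$. Let $G=\F_q^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'-x'y),$$
and let $f(x,y,z)=(\lambda x,\lambda y,\lambda^2z)$. For $g\neq1$, the elements $f^j(g)$ lie in a subgroup on which the product is vector addition. Since $m(\lambda)=m(\lambda^2)=0$, they generate a copy of $\F_q$ on which $f$ acts as $\lambda$. So the line $\Sg(1,g)$ of $\mathcal{Q}(G,f)$ is isomorphic to $M_\lambda$. Left translations are automorphisms, so $\mathcal{Q}(G,f)$ is $M_\lambda$-uniform.

The map $L_gL_1^{-1}$ is the left translation by $gf(g)^{-1}$, and $g\mapsto gf(g)^{-1}$ is bijective because $\Fix(f)=1$. So the displacement group is isomorphic to $G$, which is not abelian.
\end{proof}

\section{Locally finite doubly homogeneous quandles}\label{sec lf}

\subsection{Classification}
For finite quandles, the equivalence of (i) and (ii) below is Bonatto's theorem.

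\begin{theorem}\label{main}
Let $Q$ be a non-projection quandle. The following are equivalent:
\begin{itemize}
\item[(i)] $Q\cong\Aff(V,\lambda)$, where $V\neq0$ is a vector space over a finite field and $\lambda\neq0,1$ is a scalar.
\item[(ii)] $Q$ is doubly homogeneous and has a finite factor with more than one element.
\end{itemize}
If $Q$ is not involutory, they are also equivalent to:
\begin{itemize}
\item[(iii)] $Q$ is doubly homogeneous and locally finite.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (iii). It implies (ii) by factoring out a hyperplane.

(iii) $\Rightarrow$ (i) The quandle is $M_\lambda$-uniform with $\lambda\neq-1$. By Theorem \ref{uniform}, $\Dis(Q)$ is nilpotent. Apply Proposition \ref{solvable}.

(ii) $\Rightarrow$ (i) Let $\pi:Q\to Q_0$ be the projection onto the finite factor. The maps $\pi h$ with $h\in\Aut(Q)$ separate points. So $Q$ embeds in a power of $Q_0$, and $\Dis(Q)$ embeds in a power of $\Dis(Q_0)$. In particular $Q$ is locally finite, and hence $M_\lambda$-uniform for some $\lambda$.

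Each line of $Q_0$ is an image of the simple quandle $M_\lambda$, so $Q_0$ is $M_\lambda$-uniform. By Lemma \ref{p-group}, $\Dis(Q_0)$ is nilpotent, and so is $\Dis(Q)$. Apply Proposition \ref{solvable}.
\end{proof}

\subsection{Involutory quandles}
By Example \ref{examples}(ii) there is no analogue of Theorem \ref{uniform} to be read off from the lines when $\lambda=-1$, since every group of exponent $p$ gives a uniform quandle. Double homogeneity still leads to a dichotomy.

\begin{proposition}\label{growth}
Let $Q$ be a locally finite doubly homogeneous quandle which is not affine. Then its lines are isomorphic to $\Aff(\F_p,-1)$ for an odd prime $p$. Moreover there is $k$ such that, for every $j\geq0$, some subquandle $S_j$ generated by at most $2+kj$ elements has a displacement group of class at least $2^j$.
\end{proposition}
\begin{proof}
Projection quandles are affine, so the first claim follows from Theorem \ref{main}.

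Suppose that every $L_bL_a^{-1}$ commutes with all its conjugates in $\Dis(Q)$. Apply Section \ref{Lie} to a finite subquandle. Each element of $\g^1=P/P'$ is the class of some $y(x)$, and $y(x)$ has abelian normal closure. So multilinear Lie monomials are alternating on $\g^1$. Thus $[[v_1,v_2],[v_3,v_4]]$ equals $[[v_3,v_4],[v_1,v_2]]$, which is its own negative, and so it is zero. Then
$$2[v_1,v_2,v_3,v_4]=[v_1,v_2,v_3,v_4]-[v_1,v_2,v_4,v_3]=[[v_1,v_2],[v_3,v_4]]=0.$$
By Lemma \ref{local class}, $\Dis(Q)$ has class at most $3$. So $Q$ is affine by Proposition \ref{solvable}, a contradiction.

Hence for some pair $a\neq b$ there are $g\in\Dis(Q)$ and $c\in Q$ such that $[y,y^g]$ moves $c$, where $y=L_bL_a^{-1}$. Choose $k$ elements generating a subquandle $S$ with $c\in S$ and $g\in D_S$. By double homogeneity such $g$, $c$ and $S$ exist for every pair $a\neq b$, with the same $k$.

We construct $S_j$ together with $a_j\in S_j$ and $h_j\in\gamma_{2^j}(D_{S_j})$ such that $h_j(a_j)\neq a_j$. This proves the bound on the class. For $S_0$ take a line. Given $S_j$, put $b_j=h_j(a_j)$. By \eqref{basic}, the element $y=L_{b_j}L_{a_j}^{-1}$ lies in $\gamma_{2^j}(D_{S_j})$. Take $g$, $c$ and $S$ for the pair $(a_j,b_j)$, and set $S_{j+1}=\Sg(S_j\cup S)$, $a_{j+1}=c$ and $h_{j+1}=[y,y^g]$.
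\end{proof}

\begin{corollary}\label{three}
A doubly homogeneous quandle with a line of size $3$ is isomorphic to $\Aff(V,-1)$ for an $\F_3$-space $V$.
\end{corollary}
\begin{proof}
Such a quandle $Q$ is a distributive Steiner quasigroup. For any $e\in Q$, the operation $x+y=e*(x*y)$ makes it a commutative Moufang loop of exponent $3$ with $x*y=-x-y$ (see \cite{Stan}). The multiplication group of this loop is $\Dis(Q)$.

A commutative Moufang loop of exponent $3$ with $d\geq2$ generators is finite, and by the Bruck--Slaby theorem it is centrally nilpotent of class less than $d$ \cite[Chapter VIII]{Bruck}. Its inner mappings are automorphisms. So the elements of the multiplication group that act trivially modulo the center of the loop lie in the second center of that group. By induction, the multiplication group has class less than $2d$.

Thus $Q$ is locally finite, and the class of $\Dis(S)$ is bounded linearly in the number of generators of $S$. By Proposition \ref{growth}, $Q$ is affine, and Proposition \ref{solvable} gives the stated form.
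\end{proof}

\begin{remark}\label{open}
We do not know whether a quandle as in Proposition \ref{growth} exists for some $p\geq5$. Let $G$ be a locally finite group whose automorphism group is transitive on $G\setminus\{1\}$. Then $\Core(G)$ is locally finite and doubly homogeneous. If it is affine, then $G$ has a non-trivial center by Example \ref{examples}(ii), and so $G$ is abelian. Excluding the remaining case would therefore show that all such groups are abelian.

We know no proof of this statement, which is close in spirit to Wilson's conjecture on $\omega$-categorical groups. By Proposition \ref{growth}, a non-abelian $G$ would force the class of finite $d$-generator groups of exponent $p$ to grow at least exponentially in $d$. A conjecture of Zelmanov predicts linear growth. See \cite[Section 1]{DT} for both conjectures.
\end{remark}

\section{Non-affine doubly homogeneous quandles}\label{sec ex}
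Known groups show that Theorem \ref{metabelian} fails for involutory quandles, even when the lines are finite. In an involutory quandle each $H_{a,b}$ is generated by two involutions, so it is metabelian.

\begin{example}
There is an infinite group $G$ in which all non-trivial elements are conjugate \cite{HNN}. Then $\Core(G)$ is doubly homogeneous. It is not affine by Example \ref{examples}(ii), since $G$ has trivial center.
\end{example}

\begin{example}
For every sufficiently large prime $p$, there is a sharply $2$-transitive group $G$ of characteristic $p$ with no non-trivial abelian normal subgroup \cite{AAT}. The group $G$ acts faithfully and doubly transitively on its involutions, and the product of two distinct involutions has order $p$. So the involutions form a doubly homogeneous quandle $Q$ under conjugation, with lines $\Aff(\F_p,-1)$. The group $\Dis(Q)$ is a non-trivial normal subgroup of $G$, so $Q$ is not affine.
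\end{example}

Local finiteness cannot be dropped from Theorem \ref{main}(iii) either. The construction uses iterated HNN extensions, in the manner of \cite{HNN,RST}.

\begin{proposition}
For every odd prime $r$ there is a countable doubly homogeneous quandle in which the left multiplications have order $r$ and $H_{a,b}\cong C_r*C_r$ for all $a\neq b$. It is neither involutory nor affine.
\end{proposition}
\begin{proof}
Let $s$ have order $r$. Call a countable group $A\ni s$ \emph{good} if any two distinct conjugates $u,v$ of $s$ generate the free product $\langle u\rangle*\langle v\rangle$. We use a standard fact about actions on trees: two elements of prime order with no common fixed vertex generate the free product of their cyclic groups (see \cite{Serre} for the background). It shows that $\langle s\rangle*\Z$ is good.

Let $A$ be good and let $u,v\neq s$ be conjugates of $s$. Let $B$ be the HNN extension of $A$ along the isomorphism $\phi:\langle s,u\rangle\to\langle s,v\rangle$ with $\phi(s)=s$ and $\phi(u)=v$. An element of order $r$ in $\langle s,u\rangle$ is conjugate in that subgroup to a power of $s$ or of $u$. So it is conjugate in $A$ to its image under $\phi$. By Britton's lemma, an element of $A$ which is conjugate to $s$ in $B$ is already conjugate to $s$ in $A$.

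Now take two distinct conjugates of $s$ in $B$. If they fix a common vertex of the Bass--Serre tree, they can be conjugated simultaneously into $A$, and they generate a free product since $A$ is good. Otherwise they generate a free product by the fact above. So $B$ is good.

Unions of countable chains of good groups are good. Iterating the construction from $\langle s\rangle*\Z$, we get a good group $A$ in which the centralizer of $s$ is transitive on the other conjugates of $s$. The conjugacy class $Q$ of $s$ is then a doubly homogeneous quandle under conjugation. For distinct $a,b\in Q$, the kernel of the action of $\langle a,b\rangle\cong C_r*C_r$ on $Q$ is central, hence trivial. So $H_{a,b}\cong C_r*C_r$, which is not solvable.
\end{proof}

Apart from Remark \ref{open}, we also leave open whether there is a doubly homogeneous quandle which is not locally finite and has finite lines $M_\lambda$ with $\lambda\neq-1$. By Proposition \ref{burnside}, this would require $\lambda^{-1}\in\Lambda$.

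\begin{thebibliography}{99}

\bibitem{AAT}
M.~Amelio, S.~Andr\'e, and K.~Tent.
\newblock Non-split sharply 2-transitive groups of odd positive characteristic.
\newblock arXiv:2312.16992.

\bibitem{BDS}
V.~G. Bardakov, P.~Dey, and M.~Singh.
\newblock Automorphism groups of quandles arising from groups.
\newblock {\em Monatsh. Math.}, 184(4):519--530, 2017.

\bibitem{B}
M.~Bonatto.
\newblock Principal and doubly homogeneous quandles.
\newblock {\em Monatsh. Math.}, 191:691--717, 2020. arXiv:1904.13388.

\bibitem{Bruck}
R.~H. Bruck.
\newblock {\em A Survey of Binary Systems}.
\newblock Springer, 1958.

\bibitem{DSW}
M.~Deaconescu, G.~Silberberg, and G.~L. Walls.
\newblock On commuting automorphisms of groups.
\newblock {\em Arch. Math.}, 79:423--429, 2002.

\bibitem{DT}
C.~d'Elb\'ee and G.~Traustason.
\newblock Wilson conjecture for omega-categorical Lie algebras, the Kostrikin case.
\newblock arXiv:2612.00351.

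\bibitem{Hig}
G.~Higman.
\newblock On finite groups of exponent five.
\newblock {\em Proc. Cambridge Philos. Soc.}, 52:381--390, 1956.

\bibitem{HNN}
G.~Higman, B.~H. Neumann, and H.~Neumann.
\newblock Embedding theorems for groups.
\newblock {\em J. London Math. Soc.}, 24:247--254, 1949.

\bibitem{IY}
Y.~Imamura and T.~Yoshida.
\newblock Relativization of symmetries on quandles.
\newblock arXiv:2607.02204.

\bibitem{J}
D.~Joyce.
\newblock A classifying invariant of knots, the knot quandle.
\newblock {\em J. Pure Appl. Algebra}, 23(1):37--65, 1982.

\bibitem{Mat}
S.~V. Matveev.
\newblock Distributive groupoids in knot theory.
\newblock {\em Mat. Sb. (N.S.)}, 119(161)(1):78--88, 1982.

\bibitem{RST}
E.~Rips, Y.~Segev, and K.~Tent.
\newblock A sharply 2-transitive group without a non-trivial abelian normal subgroup.
\newblock {\em J. Eur. Math. Soc.}, 19:2895--2910, 2017.

\bibitem{Serre}
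J.-P. Serre.
\newblock {\em Trees}.
\newblock Springer, 1980.

\bibitem{SS1}
A.~I. Sozutov and V.~P. Shunkov.
\newblock On a generalization of Frobenius' theorem to infinite groups.
\newblock {\em Math. USSR-Sb.}, 29(4):441--451, 1976.

\bibitem{SS2}
A.~I. Sozutov and V.~P. Shunkov.
\newblock Infinite groups saturated by Frobenius subgroups.
\newblock {\em Algebra i Logika}, 16(6):711--735, 1977.

\bibitem{Stan}
D.~Stanovsk\'y.
\newblock A guide to self-distributive quasigroups, or latin quandles.
\newblock {\em Quasigroups Related Systems}, 23(1):91--128, 2015.

\bibitem{Stein}
A.~Stein.
\newblock A conjugacy class as a transversal in a finite group.
\newblock {\em J. Algebra}, 239(1):365--390, 2001.

\bibitem{T}
H.~Tamaru.
\newblock Two-point homogeneous quandles with prime cardinality.
\newblock {\em J. Math. Soc. Japan}, 65:1117--1134, 2013.

\bibitem{V}
L.~Vendramin.
\newblock Doubly transitive groups and cyclic quandles.
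\newblock {\em J. Math. Soc. Japan}, 69(3):1051--1057, 2017.

\bibitem{W}
K.~Wada.
\newblock Two-point homogeneous quandles with cardinality of prime power.
\newblock {\em Hiroshima Math. J.}, 45:165--174, 2015.

\end{thebibliography}
\end{document}
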